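\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{E}}

\title{Sharp Asymptotics for the Probability of\\ Random Trees Being Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g_n$ be the probability that two independent simply generated trees of size $n$, with weights $w_k$, are isomorphic. We prove that $g_n$ is exponentially small if and only if $\sum w_kz^k$ is an entire function of finite order, and that $g_n\sim An^{3/2}c^n$ if and only if $w_k^{1/k}=O(k^{-1/2}(\log k)^{1/4})$. Replacing $O$ by $o$ gives a full asymptotic expansion. This covers all Galton--Watson trees with bounded degrees, for which only an upper bound was known in general. For plane trees we show that $\log g_n\sim -hn\log\log n/\log n$, where $h\approx1.036$ is an explicit entropy constant.
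\end{abstract}

\section{Introduction}

Two random trees may look different and still have the same shape once their labels, or the order of the children, have been forgotten. The probability of this coincidence measures how evenly a family of trees is spread over its isomorphism classes. B\'ona and Flajolet \cite{BF} found its asymptotics for phylogenetic trees. Olsson \cite{Ol} did the same for rooted labeled trees and unary-binary trees, gave an exponential upper bound for Galton--Watson trees with bounded degrees, and discovered that no such bound holds for plane trees. Here we determine exactly which simply generated families show each of these behaviors, and we find the true rate of decay for plane trees.

Let $w_0,w_1,\ldots$ be non-negative weights such that $w_0>0$ and $w_d>0$ for some $d\geq2$, which we fix. Put $\Phi(z)=\sum_k w_kz^k$. The weight of a rooted ordered tree is $\prod_v w_{\deg(v)}$, where $\deg(v)$ is the number of children of $v$. The \textit{simply generated tree} $\mathcal T_n$ is an ordered tree with $n$ vertices, drawn with probability proportional to its weight. If the weights sum to $1$, it is a \textit{Galton--Watson tree} conditioned on its size. We write $\nu=\gcd\{k:w_k>0\}$. Asymptotic statements about trees of size $n$ refer to $n\equiv1\pmod\nu$; all large such sizes occur, and no others do.

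The isomorphism classes of rooted trees are the \textit{P\'olya trees}. Let $W(P)$ be the total weight of the ordered trees in the class $P$. If the root of $P$ has $k$ branches, and the P\'olya tree $B$ occurs $m_B$ times among them, then
\begin{equation}\label{eq:W}
W(P)=w_k\,k!\prod_B\frac{W(B)^{m_B}}{m_B!}.
\end{equation}
For real $t\geq1$ let $Z_n(t)=\sum_{|P|=n}W(P)^t$, and let $\rho_t$ be the radius of convergence of $\sum_nZ_n(t)x^n$. The probability that two independent copies of $\mathcal T_n$ are isomorphic, and the probability of the most likely class, are
\begin{equation*}
g_n=\frac{Z_n(2)}{Z_n(1)^2}\qquad\text{and}\qquad M_n=\max_{|P|=n}\frac{W(P)}{Z_n(1)}.
\end{equation*}
They satisfy $M_n^2\leq g_n\leq M_n$.

Suppose that $\tau\Phi'(\tau)=\Phi(\tau)$ has a positive solution inside the disc of convergence of $\Phi$, as it does whenever $\Phi$ is entire. It is then classical \cite[Section VI.7]{FS} that $\rho_1=\tau/\Phi(\tau)$ and
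\begin{equation}\label{eq:classical}
Z_n(1)\sim\nu\sqrt{\frac{\Phi(\tau)}{2\pi\Phi''(\tau)}}\;n^{-3/2}\rho_1^{-n},
\end{equation}
with a full expansion in powers of $1/n$.

Finally, let
\begin{equation*}
\lambda=\inf\{\alpha>0: w_k^{1/k}=O(k^{-1/\alpha})\}\in[0,\infty].
\end{equation*}
If $\Phi$ is entire, this is its \textit{order}. If $\Phi$ is not entire, then $\lambda=\infty$.

\subsection{Results}

Our first two theorems apply to every weight sequence. We begin by characterizing exponential decay.

\begin{theorem}\label{thm:rate}
The limit $c=\lim g_n^{1/n}$ exists. We have $c<1$ if and only if $\Phi$ is an entire function of finite order.
\end{theorem}

Thus the behavior of plane trees is shared by every family whose weight generating function has a finite radius of convergence. Our main result says when $g_n$ has the form found in \cite{BF,Ol}.

\begin{theorem}\label{thm:main}
There is a constant $A>0$ such that $g_n\sim An^{3/2}c^n$ if and only if
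\begin{equation}\label{eq:condition}
w_k^{1/k}=O\left(\frac{(\log k)^{1/4}}{\sqrt k}\right).
\end{equation}
If \eqref{eq:condition} holds with $o$ in place of $O$, then there is a full asymptotic expansion
\begin{equation*}
g_n\sim An^{3/2}c^n\left(1+\frac{e_1}{n}+\frac{e_2}{n^2}+\cdots\right).
\end{equation*}
\end{theorem}

The expansion holds whenever $\lambda<2$. It therefore contains the result for labeled trees \cite[Theorem 1]{Ol}, where $w_k=1/k!$, and it settles the case of bounded degrees, which was left open in \cite{Ol}. Under \eqref{eq:condition} we also confirm the equation for $c$ that was suggested in \cite[Section 4]{Ol}; see \eqref{eq:Olsson} below.

At order $2$ the exponential rate of $g_n$ starts to come from a single isomorphism class. Beyond that order, no power of $n$ can take the place of $n^{3/2}$.

\begin{theorem}\label{thm:frozen}
We have $M_n^{2/n}\to c$ if and only if $\lambda\geq2$. If $2<\lambda<\infty$, then $g_n=O(n^{-j}c^n)$ for every $j$.
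\end{theorem}

For plane trees, the construction in \cite{Ol} gives $g_n\geq e^{-o(n)}$ along a sequence of sizes. We determine the exponent asymptotically.

\begin{theorem}\label{thm:plane}
Let $(w_k)$ be a probability distribution with mean $1$ such that $0<\liminf w_k^{1/k}\leq\limsup w_k^{1/k}<1$. Then
\begin{equation*}
\log g_n\sim2\log M_n\sim-h\,\frac{n\log\log n}{\log n},\qquad\text{where}\quad h=\E\log\frac{\prod_Bm_B!}{w_\xi\,\xi!}>0.
\end{equation*}
Here $\xi$ is the root degree of the unconditioned Galton--Watson tree, and the $m_B$ are the multiplicities of its root branches up to isomorphism.
\end{theorem}

Plane trees are the case $w_k=2^{-k-1}$, or equivalently $w_k=1$. The weights $w_k=k!^{-\beta}$ illustrate all three regimes. There is a full expansion for $\beta\geq1/2$, exponential decay with a superpolynomial correction for $0<\beta<1/2$, and the decay of Theorem \ref{thm:plane} for $\beta=0$.

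The singularity analysis in \cite{Ol} requires $\rho_4>\rho_2^2$, which was verified there in examples by explicit bounds. Lemma \ref{lem:radii} below shows that this inequality is false when $\lambda=2$, so we work inside the closed disc of convergence instead. We do use two ideas from \cite{Ol}: splitting off one large root branch, and attaching many different trees to a common root.

Section \ref{sec:funcEq} sets up the functional equations, and Section \ref{sec:weights} contains four estimates for the weights of isomorphism classes. Theorem \ref{thm:main} is proved in Section \ref{sec:sing}, Theorems \ref{thm:rate} and \ref{thm:frozen} in Section \ref{sec:rate}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}. The letters $C$ and $\gamma$ denote positive constants that may change from line to line.

\section{Functional equations}\label{sec:funcEq}

Except in Subsection \ref{subsec:zero}, we assume that $\Phi$ has a positive radius of convergence. Then $\rho_t\geq\rho_1^t>0$. We write $D=x\frac{d}{dx}$, and $f\preceq g$ means that each coefficient of $f$ is bounded in absolute value by the corresponding coefficient of $g$. A power series is \textit{summable} if its coefficients are absolutely summable.

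A \textit{forest} $S$ is a finite multiset of P\'olya trees. It has $\#S$ trees and $|S|$ vertices, and it contains $m_B(S)$ copies of $B$. For parameters $t\geq1$ and $\rho>0$ put
\begin{equation*}
a_P=W(P)^t\rho^{|P|},\qquad b_k=\rho\,(w_kk!)^t,\qquad a(S)=\prod_B\frac{a_B^{m_B(S)}}{m_B(S)!^t}.
\end{equation*}
By \eqref{eq:W}, the tree $P$ whose root branches form $S$ has $a_P=b_{\#S}\,a(S)$. Adding a tree to a forest gives
\begin{equation}\label{eq:add}
a(S+B)=\frac{a(S)\,a_B}{(m_B(S)+1)^t}.
\end{equation}
Our basic generating functions are
\begin{equation*}
K_j(x)=\sum_Sb_{\#S+j}\,a(S)\,x^{|S|+1},\qquad y(x)=K_0(x)=\sum_Pa_Px^{|P|}=\sum_ny_nx^n.
\end{equation*}
One can think of $K_j$ as counting trees in which $j$ root branches are still to be attached. We write $\kappa(S)=b_{\#S+1}\,a(S)$ for the terms of $K_1(1)$. The tree with root branches $S+B$ has weight at most $\kappa(S)a_B$, with equality if $B\notin S$. By keeping only the forests that consist of one arbitrary tree and $d-2$ single vertices, we get
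\begin{equation}\label{eq:yK}
x^{d-1}y(x)\preceq CK_1(x).
\end{equation}

Let $\mathcal F$ be a finite set of forests, and let $B_0$ be a tree of positive weight that is larger than all of them. Given a word $S_1\cdots S_j$ over $\mathcal F$, let $B_i$ be the tree with root branches $S_i+B_{i-1}$. We recover the word from $B_j$ by repeatedly passing to the largest branch, so different words give different trees. Moreover,
\begin{equation}\label{eq:stack}
a_{B_j}=a_{B_0}\,\kappa(S_1)\cdots\kappa(S_j).
\end{equation}
If $\rho<\rho_t$, these weights have a finite sum. Hence $\sum_{S\in\mathcal F}\kappa(S)<1$, and so $K_1(1)\leq1$. Since $K_1(1)$ is a non-constant power series in $\rho$ with non-negative coefficients, $\rho_t$ is finite and the inequality persists at $\rho=\rho_t$. \textit{From now on we take $\rho=\rho_t$}, unless stated otherwise. Then $y$ has radius of convergence $1$, and
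\begin{equation}\label{eq:basic}
K_1(1)\leq1,\qquad y(1)<\infty,\qquad\theta:=\max_S\kappa(S)<1.
\end{equation}
The second statement follows from \eqref{eq:yK}, and the third holds because more than one $\kappa(S)$ is positive.

We next count trees with one or two marked vertices. If $B_1,\ldots,B_k$ are the root branches of $P$, then
\begin{equation*}
|P|=1+\sum_i|B_i|,\qquad|P|^2=2|P|-1+\sum_i|B_i|^2+\sum_{i\neq j}|B_i||B_j|.
\end{equation*}
For $p=1,2$, equation \eqref{eq:add} gives
\begin{equation*}
\sum_Pa_Px^{|P|}\sum_i|B_i|^p=\sum_{S,B}\kappa(S)x^{|S|+1}\,|B|^pa_Bx^{|B|}\,(m_B(S)+1)^{1-t}.
\end{equation*}
The last factor lies in $(0,1]$ and equals $1$ unless $B\in S$. The sum is therefore $K_1D^py-R_p$, where $R_p$ has non-negative coefficients. Removing a copy of $B$ from $S$ shows that
\begin{equation}\label{eq:Rp}
R_p\preceq K_2V_p,\qquad V_p(x)=\sum_B|B|^pa_B^2x^{2|B|}.
\end{equation}
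In the same way, the terms with $i\neq j$ give the sum over triples $(S,B,B')$ that defines $K_2(Dy)^2$, with an extra factor in $(0,1]$. This factor equals $1$ unless $B=B'$, $B\in S$ or $B'\in S$. We obtain
\begin{align}
(1-K_1)\,Dy&=y-R_1,\label{eq:D1}\\
(1-K_1)\,D^2y&=K_2(Dy)^2+2Dy-y-R_2-R,\label{eq:D2}
\end{align}
where $R$ accounts for the exceptional triples. If $B\in S$, then for any $\ell$ either $|B|\leq\ell$ or $|S|>\ell$. Consequently
\begin{equation}\label{eq:R}
R\preceq K_2V_2+2K_2\,Dy^{(\ell)}\,Dy+2K_2^{>\ell}(Dy)^2,
\end{equation}
where $y^{(\ell)}$ consists of the terms of $y$ of degree at most $\ell$, and $K_2^{>\ell}$ of the terms of $K_2$ of degree greater than $\ell$.

\section{Weights of isomorphism classes}\label{sec:weights}

Let $E_k=\sum_{\#S=k}a(S)$, so that $K_j(1)=\sum_kb_{k+j}E_k$, and let $\eta(L)=\sum_{|P|\geq L}a_P$. We first show that no large class is heavy.

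\begin{lemma}\label{lem:light}
For every $j$ we have $a_P=O(|P|^{-j})$.
\end{lemma}

\begin{proof}
Let $\mu_k$ be the largest term of $E_k$, attained by a forest $S$ with multiplicities $m_B$. Exchanging a tree $B\in S$ for any tree $B'$ cannot increase the weight, so
\begin{equation}\label{eq:exchange}
\frac{a_{B'}}{(m_{B'}+1)^t}\leq\frac{a_B}{m_B^t}.
\end{equation}
Multiplying by $m_B$ and summing over the distinct $B\in S$ gives $(m_{B'}+1)^t\geq ka_{B'}/y(1)$. Fix $l$ disjoint pairs $(B,B')$ of trees of positive weight. For large $k$, each of these $2l$ trees has multiplicity at least $m=\gamma k^{1/t}$. By \eqref{eq:exchange}, exchanging $i\leq\sqrt m$ copies of $B'$ for copies of $B$ multiplies the weight by at least
\begin{equation*}
\prod_{s=1}^i\left(\frac{m_{B'}+1-s}{m_{B'}+1}\cdot\frac{m_B}{m_B+s}\right)^t\geq\left(1-\frac im\right)^{2ti}\geq\gamma.
\end{equation*}
We can do this separately in each pair, so $E_k\geq\gamma m^{l/2}\mu_k$. Next, $b_kE_k\leq y(1)$, and adding a single vertex to a forest shows that $E_{k-1}\leq Ck^tE_k$. Thus $b_kE_{k-2}\leq Ck^{2t}$. As $l$ is arbitrary, we get $b_k\mu_{k-2}\leq Ck^{-j-1}$ for all $k\geq2$.

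Now let $P$ have large size $n$ and root branches $B_1,\ldots,B_k$, in order of decreasing size. Choose $\epsilon>0$ with $\theta\leq(1-\epsilon)^j$. If $|B_1|\geq(1-\epsilon)n$, then $n^ja_P\leq n^j\theta a_{B_1}\leq|B_1|^ja_{B_1}$. Otherwise $k\geq2$ and $k|B_2|\geq\epsilon n$, so that
\begin{equation*}
n^ja_P\leq n^jb_k\mu_{k-2}\,a_{B_1}a_{B_2}\leq C\,\frac{a_{B_1}}{k}\,|B_2|^ja_{B_2}.
\end{equation*}
Here $a_{B_1}/k\to0$ uniformly as $n\to\infty$, since $k|B_1|\geq n-1$ and $y(1)<\infty$. Hence every sufficiently large $P$ has a branch $B$ with $|P|^ja_P\leq|B|^ja_B$, and the lemma follows by induction.
\end{proof}

The next bound comes from a differential inequality, in the spirit of the mean-field bounds of statistical mechanics \cite{AB}.

\begin{lemma}\label{lem:tail}
We have $\eta(L)=O(L^{-1/2})$. If $K_2(1)=\infty$, then $\eta(L)=o(L^{-1/2})$.
\end{lemma}

\begin{proof}
Let $M>0$ be the contribution to $K_2(1)$ of the forests with at most $\ell$ vertices, and put $\Delta(x)=\sum_{|B|>\ell}a_B(1-x^{|B|})$ for $0<x\leq1$. The forests $S+B$ with $|S|\leq\ell<|B|$ show that
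\begin{equation*}
1-K_1(x)\geq K_1(1)-K_1(x)\geq M\Delta(x).
\end{equation*}
Since $0\leq-D\Delta\leq Dy$, equation \eqref{eq:D1} gives $-M\Delta\,D\Delta\leq y(1)$. Integrating from $e^{-1/L}$ to $1$, we find for $L>\ell$ that
\begin{equation*}
(1-e^{-1})\,\eta(L)\leq\Delta(e^{-1/L})\leq\sqrt{\frac{2y(1)}{ML}}.
\end{equation*}
If $K_2(1)=\infty$, we can take $M$ arbitrarily large.
\end{proof}

When $t>1$, repeated branches are penalized. A forest with $k$ trees then draws its weight mostly from trees of size at least a multiple of $\log k$. This is the source of the logarithm in \eqref{eq:condition}.

\begin{lemma}\label{lem:forest}
Let $t>1$, and put $L_k=\frac14(1-\frac1t)\log k$ and $\eta_k=\eta(L_k)+1/\log k$. Then $E_k\leq(e^2\eta_k/k)^k$ for $k\geq k_0$. This holds for any non-negative numbers $a_P$ with sum at most $C_0$, and $k_0$ depends only on $t$ and $C_0$.
\end{lemma}

\begin{proof}
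The series $H(u)=\sum_mu^m/m!^t$ is bounded by both $e^u$ and $\exp(tu^{1/t})$ for $u\geq0$. There are at most $4^L$ trees of size less than $L$, so for $z>0$
\begin{equation*}
E_kz^k\leq\prod_BH(a_Bz)\leq\exp\left(t\,4^{L_k}(C_0z)^{1/t}+\eta(L_k)z\right).
\end{equation*}
Take $z=k/\eta_k\leq k\log k$. The first term in the exponent is $o(k)$, and the second is at most $k$.
\end{proof}

Our last estimate goes in the opposite direction to Lemma \ref{lem:tail}.

\begin{lemma}\label{lem:many}
Suppose that $K_1(1)=1$ and $K_2(1)<\infty$. There is $\gamma>0$ such that, for all large integers $n$, the sum of $a_P$ over the trees with $\gamma n\leq|P|\leq n$ and $a_P\leq e^{-\gamma n}$ is at least $\gamma/\sqrt n$.
\end{lemma}

\begin{proof}
Fix $\ell$ such that $K_2(1)\eta(\ell)\leq1/4$ and at least two trees of size $\ell$ have positive weight. By the size of a vertex we mean the size of the subtree formed by it and its descendants. Call a vertex \textit{rigid} if it has size $\ell$ and no vertex on the path from it to the root, itself included, has a sibling of equal size. Let $X(P)$ be the number of rigid vertices of $P$.

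A rigid vertex is determined by the sequence of sizes along its path to the root. Replacing the subtrees at the rigid vertices by arbitrary trees $B_1,\ldots,B_{X(P)}$ of size $\ell$ therefore gives pairwise non-isomorphic trees. Their weights are proportional to $\prod_ia_{B_i}$, because every branch that is altered has multiplicity one. These weights sum to at most $y(1)$, so
\begin{equation}\label{eq:rigid}
a_P\leq y(1)\,\vartheta^{X(P)},\qquad\vartheta=\max_{|B|=\ell}\frac{a_B}{y_\ell}<1.
\end{equation}

Let $S_1,S_2,\ldots$ be independent forests with distribution $\kappa$, and set $Y_0=\ell$ and $Y_i=Y_{i-1}+|S_i|+1$. Say that step $i$ fails if $S_i$ contains a tree of size $Y_{i-1}$. Decomposing a tree along the path from a rigid vertex to the root gives
\begin{equation*}
\sum_{|P|\leq n}a_PX(P)=y_\ell\sum_{j\geq0}\Prob(Y_j\leq n\text{ and none of the steps }1,\ldots,j\text{ fails}).
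\end{equation*}
By \eqref{eq:add} we have $\E m_B(S_i)\leq K_2(1)a_B$. Given the past, step $i$ thus fails with probability at most $K_2(1)y_{Y_{i-1}}$. As the $Y_i$ increase strictly, the probability that some step fails is at most $K_2(1)\eta(\ell)\leq1/4$. Furthermore, Lemma \ref{lem:tail} gives $\sum_Ba_B\min(|B|,n)\leq C\sqrt n$, whence $\E\min(|S_i|+1,n)\leq C\sqrt n$. By Markov's inequality, $\Prob(Y_j>n)\leq1/4$ for $j\leq\gamma\sqrt n$. Altogether
\begin{equation*}
\sum_{|P|\leq n}a_PX(P)\geq\gamma\sqrt n.
\end{equation*}
The trees with $X(P)\leq\epsilon n$ contribute at most $\sum_Pa_P\min(|P|,\epsilon n)\leq C\sqrt{\epsilon n}$ to this sum. For small fixed $\epsilon$, the trees with $\epsilon n<X(P)\leq|P|\leq n$ therefore have total weight at least $\gamma/(2\sqrt n)$. Now apply \eqref{eq:rigid}.
\end{proof}

\section{Singularity analysis for simply generated trees}\label{sec:sing}

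We prove Theorem \ref{thm:main} through the following statement about a general exponent $t$. For integer $t$, it also describes the probability that $t$ independent trees are all isomorphic.

\begin{theorem}\label{thm:equiv}
For $t>1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $b_k^{1/k}=O(k\sqrt{\log k})$;
\item[(b)] $K_1(1)=1$ and $K_2(1)<\infty$;
\item[(c)] $y_n\sim Cn^{-3/2}$ for some $C>0$.
\end{enumerate}
If (a) holds with $o$ in place of $O$, then $n^{3/2}y_n$ has a full expansion in powers of $1/n$.
\end{theorem}

\subsection{The growth condition}

Assume (a). If $K_2(1)$ were infinite, Lemmas \ref{lem:tail} and \ref{lem:forest} would give $E_k^{1/k}=o(1/(k\sqrt{\log k}))$. But then $K_2(1)=\sum_kb_{k+2}E_k$ would converge. Hence $K_2(1)<\infty$.

Suppose next that $K_1(1)<\vartheta<1$. For $n\geq d$, let $K^{(n)}$ be the polynomial obtained by restricting $K_1$ to forests with at most $n$ trees, each of size at most $n$. Define $x_n>1$ by $K^{(n)}(x_n)=\vartheta$. The proofs of \eqref{eq:yK} and \eqref{eq:D1} give
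\begin{equation*}
x^{d-1}y^{(n)}\preceq CK^{(n)},\qquad Dy^{(n)}\preceq y^{(n)}+K^{(n)}Dy^{(n)}.
\end{equation*}
It follows that $y^{(n)}(x_n)$ and $Dy^{(n)}(x_n)$ are bounded. The sequence $x_n$ is non-increasing, and $y$ converges at its limit, so this limit is $1$.

Put $a_P^{(n)}=a_Px_n^{|P|}$ for $|P|\leq n$ and $a^{(n)}_P=0$ otherwise, and let $E_k^{(n)}$ be the corresponding forest sums. Then $\sum_{|P|\geq L}a_P^{(n)}\leq C/L$ uniformly in $n$. Hence $a^{(n)}\to a$ in $\ell^1$, and $E_k^{(n)}\to E_k$ for each $k$. By Lemma \ref{lem:forest} and (a), we also have $b_{k+1}E_k^{(n)}\leq2^{-k}$ for large $k$, uniformly in $n$. Dominated convergence now gives the contradiction
\begin{equation*}
\vartheta=K^{(n)}(x_n)\leq x_n\sum_kb_{k+1}E_k^{(n)}\longrightarrow K_1(1).
\end{equation*}
Thus (a) implies (b).

Assume (b), and apply Lemma \ref{lem:many} with $n$ a large multiple of $\log k$. The trees with $a_P\leq k^{-2}$ then have total weight $\zeta\geq\gamma/\sqrt{\log k}$. Choosing $k$ distinct such trees one after another, we get $E_k\geq(\zeta-1/k)^k/k!$. Since $b_kE_k\leq y(1)$, this proves (a).

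Finally, assume (c). Then $Dy(x)\to\infty$ as $x\uparrow1$, so $K_1(1)=1$ by \eqref{eq:D1}. Lemma \ref{lem:tail} shows that $K_2(1)<\infty$. Thus (c) implies (b).

\subsection{The leading term}\label{subsec:leading}

We now assume (b) and prove (c). Write $q=1-K_1$, $U=1/q$ and $N=y-R_1$. By \eqref{eq:Rp} and Lemma \ref{lem:light}, the series $V_p$, $R_p$ and $N$ are summable. The series $U$ has non-negative coefficients, and \eqref{eq:D1} gives $Dy=NU\preceq yU$. From \eqref{eq:D2} and \eqref{eq:R} we obtain
\begin{equation}\label{eq:D2main}
D^2y=K_2N^2U^3+Q,\qquad Q\preceq\phi_1U^2+\phi_2U^3.
\end{equation}
Here $\phi_1$ and $\phi_2=2K_2^{>\ell}y^2$ are summable series that depend on $\ell$, and $\phi_2(1)\to0$ as $\ell\to\infty$.

First let $x\uparrow1$ along the real axis. Lemma \ref{lem:many} with $n=\lceil1/(1-x)\rceil$ gives $Dy(x)\geq\gamma(1-x)^{-1/2}$ and $y(1)-y(x)\geq\gamma(1-x)^{1/2}$. By \eqref{eq:yK} we have $q(x)\geq\gamma(y(1)-y(x))$. Since $N=q\,Dy$, it follows that $N(1)>0$. As $U(x)\to\infty$, equation \eqref{eq:D2main} now shows that
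\begin{equation*}
D\left((Dy)^{-2}\right)=-\frac{2D^2y}{(Dy)^3}\longrightarrow-\frac{2K_2(1)}{N(1)}.
\end{equation*}
Integrating, and using $q=N/Dy$, we arrive at
\begin{equation}\label{eq:q}
q(x)\sim\beta\sqrt{1-x},\qquad\beta=\sqrt{2K_2(1)N(1)}.
\end{equation}

We claim that \eqref{eq:q} holds as $x\to1$ in the whole closed unit disc. The coefficients $f_n$ of $q(x)/(1-x)$ are the tail sums of the coefficients of $K_1$, so they are non-increasing. For such a sequence, Karamata's Tauberian theorem \cite[Section XIII.5]{Fe} turns $\sum f_nx^n\sim\beta(1-x)^{-1/2}$ into $f_n\sim\beta/\sqrt{\pi n}$. The coefficients of $\beta(1-x)^{-1/2}$ are also decreasing and have the same asymptotics. Split both series at the index $M/|1-x|$. For fixed $M$, the initial parts differ by $o(|1-x|^{-1/2})$. By summation by parts, both tails are $O(M^{-1/2}|1-x|^{-1/2})$. Letting $M\to\infty$ proves the claim.

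The exponents occurring in $K_1$ are multiples of $\nu$, and they include every $k\geq1$ with $w_k>0$. Hence the zeros of $q$ in the closed disc are exactly the $\nu$th roots of unity, and $|U(x)|\leq C|1-x^\nu|^{-1/2}$. Cauchy's formula on the circle $|x|=1-1/n$ gives
\begin{equation*}
|[x^n]Q|\leq C\phi_1(1)\log n+C\phi_2(1)\sqrt n,
\end{equation*}
with $C$ independent of $\ell$. Thus $[x^n]Q=o(\sqrt n)$. The main term $K_2N^2U^3$ is $x$ times a series in $x^\nu$. For every $\epsilon>0$, it differs from
\begin{equation*}
K_2(1)N(1)^2\beta^{-3}\nu^{3/2}\,x(1-x^\nu)^{-3/2}
\end{equation*}
by at most $\epsilon|1-x^\nu|^{-3/2}+C_\epsilon$ in the disc. By the same Cauchy estimate, the coefficients of the difference are $o(\sqrt n)$. Since $[x^n]D^2y=n^2y_n$, we conclude that
\begin{equation}\label{eq:yn}
y_n\sim\nu\sqrt{\frac{N(1)}{2\pi K_2(1)}}\;n^{-3/2}.
\end{equation}

\subsection{The full expansion}

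Suppose that $b_k^{1/k}=o(k\sqrt{\log k})$. Lemmas \ref{lem:tail} and \ref{lem:forest} then show that every $K_j$ is summable. We use the product formula for forests from \cite{Ol,OW}. With $u_B=a_Bx^{|B|}z$ and $H(u)=\sum_mu^m/m!^t$, define the formal series
\begin{equation*}
G=\prod_BH(u_B),\qquad G_i=e^{zy}D^i(e^{-zy}G),\qquad F_{i,j}=x\sum_kb_{k+j}[z^k]G_i.
\end{equation*}
Then $F_{0,j}=K_j$, and $DG_i=G_{i+1}+z(Dy)G_i$ implies
\begin{equation}\label{eq:closed}
DF_{i,j}=F_{i,j}+F_{i+1,j}+F_{i,j+1}\,Dy.
\end{equation}
In particular $N=F_{0,0}+F_{1,0}$.

We check that all $F_{i,j}$ are summable. Let $H_i=e^u(u\frac{d}{du})^i(e^{-u}H)$. The recursion $H_{i+1}=uH_i'-uH_i$ gives $|[u^m]H_i|\leq2^im^{ti}/m!^t$. For $i\geq1$, the coefficients with $m<2$ vanish, since $e^{-u}H(u)=1+O(u^2)$. Hence
\begin{equation*}
H_i(u)\preceq C_i\,(u^2+\cdots+u^{i+1})H(u)\qquad(i\geq1).
\end{equation*}
Apply Leibniz's rule to $e^{-zy}G=\prod_Be^{-u_B}H(u_B)$, noting that $D$ acts on the factor of $B$ as $|B|u\frac{d}{du}$. We see that $G_i$ is majorized by $G$ times a polynomial in $z$ and in series of the form $\sum_B|B|^pa_B^mx^{m|B|}$ with $m\geq2$. These series are summable by Lemma \ref{lem:light}. Multiplying $G$ by $z$ only turns $K_j$ into $K_{j+1}$, so $F_{i,j}$ is summable.

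Let $\mathcal R$ be the ring of polynomials in the $F_{i,j}$. Its elements are continuous on the closed disc. It contains $y$, $q$ and $N$, and by \eqref{eq:closed} it is closed under $f\mapsto q\,Df$. It follows that all derivatives of $y$ extend continuously to the closed disc, except at the $\nu$th roots of unity.

Near $x=1$ we substitute $x=1-\sigma^2$, with $\sigma$ in the region
\begin{equation*}
\Omega=\{\sigma:\operatorname{Re}\sigma>0,\ |1-\sigma^2|<1,\ |\sigma|<\epsilon\}
\end{equation*}
for a small $\epsilon>0$. Call an analytic function on $\Omega$ \textit{$m$-smooth} if it and its first $m$ derivatives in $\sigma$ extend continuously to $\overline\Omega$. Suppose that all elements of $\mathcal R$ are $m$-smooth, as they are for $m=0$. Then so is
\begin{equation*}
\frac{q^2}{\sigma^2}=-4\int_0^1v\left.\frac{q\,Dq}{x}\right|_{x=1-v^2\sigma^2}dv.
\end{equation*}
By \eqref{eq:q}, its square root $q/\sigma$ is continuous and non-zero on $\overline\Omega$, so $\sigma/q$ is $m$-smooth. For $f\in\mathcal R$, the derivative
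\begin{equation*}
\frac{df}{d\sigma}=-\frac2x\cdot\frac\sigma q\cdot q\,Df
\end{equation*}
is therefore $m$-smooth, that is, $f$ is $(m+1)$-smooth. By induction, $y$ has a Taylor expansion $\sum_ic_i\sigma^i$ to every order, and it may be differentiated termwise.

We finish with Darboux's method. Since $y(\omega x)=\omega y(x)$ when $\omega^\nu=1$, the function
\begin{equation*}
y(x)-\sum_{\omega^\nu=1}\ \sum_{i\leq2m}\omega\,c_i\,(1-x/\omega)^{i/2}
\end{equation*}
has $m$ derivatives that are continuous on the closed disc. Its coefficients are thus $O(n^{-m})$. The terms with even $i$ are polynomials, and the coefficients of the other terms have expansions in $n^{-3/2},n^{-5/2},\ldots$. This completes the proof of Theorem \ref{thm:equiv}.

\subsection{The probability of isomorphism}

For $t=2$, condition (a) is equivalent to \eqref{eq:condition} by Stirling's formula. Under this condition $\Phi$ is entire, and Theorem \ref{thm:equiv} together with \eqref{eq:classical} and \eqref{eq:yn} gives the asymptotics in Theorem \ref{thm:main}, with
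\begin{equation*}
c=\frac{\rho_1^2}{\rho_2},\qquad A=\frac{\Phi''(\tau)}{\nu\,\Phi(\tau)}\sqrt{\frac{2\pi N(1)}{K_2(1)}}.
\end{equation*}
Conversely, if $g_n\sim An^{3/2}c^n$ for an arbitrary weight sequence, then $c<1$ because $g_n\leq1$. By Theorem \ref{thm:rate}, whose proof below does not use this converse, $\Phi$ is entire. Then \eqref{eq:classical} shows that (c) holds for $t=2$, and \eqref{eq:condition} follows. This proves Theorem \ref{thm:main}.

Let $p_I$ be the limiting probability that $\mathcal T_n$ with its largest root branch removed belongs to the class $I$. If $I$ has $k$ root branches with multiplicities $m_B$, then by \cite[Section 4]{Ol}
\begin{equation*}
p_I=\rho_1^{|I|}\,w_{k+1}(k+1)!\prod_B\frac{W(B)^{m_B}}{m_B!}.
\end{equation*}
The equation $K_1(1)=1$ for $t=2$ therefore reads
\begin{equation}\label{eq:Olsson}
\sum_Ip_I^2\,c^{-|I|}=1.
\end{equation}
This is the equation suggested in \cite{Ol}, and it holds for all weights satisfying \eqref{eq:condition}.

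\section{Exponential decay for general weights}\label{sec:rate}

Join a tree of size $n$, a tree of size $m$ and $d-2$ single vertices to a new root. Each resulting tree arises from at most $d^2$ pairs, so $Z_{n+m+d-1}(t)\geq\gamma Z_n(t)Z_m(t)$. By Fekete's lemma, applied to $\gamma Z_{n-d+1}(t)$ along the multiples of $\nu$, we have $Z_n(t)^{1/n}\to1/\rho_t$. Put $r_t=\rho_t^{1/t}$. Then
\begin{equation*}
g_n^{1/n}\longrightarrow c=(r_1/r_2)^2.
\end{equation*}
Since $\ell^t$-norms are non-increasing in $t$, the function $r_t$ is non-decreasing. Define $\lambda^*$ by $1/\lambda+1/\lambda^*=1$ if $1<\lambda\leq\infty$, and put $\lambda^*=\infty$ if $\lambda\leq1$.

\begin{lemma}\label{lem:radii}
The function $r_t$ is strictly increasing for $1\leq t<\lambda^*$ and constant for $t\geq\lambda^*$.
\end{lemma}

\begin{proof}
Fix $t>1$ and put $r=r_t$. In this proof, $v_P=W(P)r^{|P|}$ and $\kappa(S)$ denote the weights of Section \ref{sec:funcEq} for the parameters $(1,r)$. The weights for the parameters $(s,r^s)$ are then $v_P^s$ and $\kappa(S)^s$. By \eqref{eq:basic} for the exponent $t$, the numbers $v_P$ are bounded and $\max_S\kappa(S)<1$.

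Let $1\leq s<t<\lambda^*$. Then $(kw_k^{1/k})^t=o(k)$, so Theorem \ref{thm:equiv} gives $\sum_S\kappa(S)^t=1$. Hence $\sum_S\kappa(S)^s>1$, and \eqref{eq:basic} for the exponent $s$ shows that $r_s\neq r$.

Now let $t>\lambda^*$, and suppose that $\sum_S\kappa(S)^{\lambda^*}>1$. Then there are $s>\lambda^*$ and a finite set $\mathcal F$ of forests with $\sum_{S\in\mathcal F}\kappa(S)^s\geq1$ and $\kappa_0=\min_{S\in\mathcal F}\kappa(S)>0$. Let $\mathcal N(u)$ be the number of words $S_1\cdots S_j$ over $\mathcal F$ with $\prod_i\kappa(S_i)\geq u$. We claim that $\mathcal N(u)\geq(\kappa_0/u)^s$ for $0<u\leq1$. For $u\geq\kappa_0$ the empty word suffices. For smaller $u$ the claim follows inductively from
\begin{equation*}
\mathcal N(u)\geq\sum_{S\in\mathcal F}\mathcal N(u/\kappa(S)).
\end{equation*}
By \eqref{eq:stack}, for every $k$ there are thus $k$ distinct trees $B$ with $v_B\geq\gamma k^{-1/s}$. Attaching them to a common root gives
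\begin{equation*}
r\,w_k\,k!\,(\gamma k^{-1/s})^k\leq\sup_Pv_P.
\end{equation*}
Hence $w_k^{1/k}=O(k^{-(1-1/s)})$, which is impossible because $1-1/s>1/\lambda$. We conclude that $\sum_S\kappa(S)^{\lambda^*}\leq1$. By \eqref{eq:yK}, the sum $\sum_Pv_P^{\lambda^*}$ is finite, so $r_{\lambda^*}\geq r_t$.
\end{proof}

By the lemma, $c<1$ if and only if $\lambda^*>1$, that is, $\lambda<\infty$. This is Theorem \ref{thm:rate}.

For Theorem \ref{thm:frozen}, note that
\begin{equation*}
\frac{Z_n(3)}{Z_n(2)}\leq\max_{|P|=n}W(P)\leq Z_n(3)^{1/3}.
\end{equation*}
Hence $M_n^{2/n}\to c$ if and only if $r_3=r_2$, which means that $\lambda^*\leq2$, or $\lambda\geq2$. If $2<\lambda<\infty$, we use the weights $a_P$ for $t=\lambda^*<2$. Since $r_t=r_2$,
\begin{equation*}
Z_n(2)\rho_2^n=\sum_{|P|=n}a_P^{2/t}\leq y(1)\max_{|P|=n}a_P^{2/t-1}.
\end{equation*}
This decays faster than any power of $n$ by Lemma \ref{lem:light}, and \eqref{eq:classical} completes the proof.

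\subsection{Weights with radius of convergence zero}\label{subsec:zero}

It remains to treat the case in which $\Phi$ converges only at $0$, so that $\lambda=\infty$. Janson \cite[Theorem 7.11]{Ja} showed that the proportion of leaves in $\mathcal T_n$ then tends to $1$ in probability. The number of ordered trees with $n$ vertices, of which $i$ are not leaves, is the Narayana number $\frac1{n-1}\binom{n-1}{i}\binom{n-1}{i-1}\leq\binom ni^2$. With probability tending to $1$, the tree $\mathcal T_n$ therefore lies in a fixed set of $e^{o(n)}$ trees. Hence $M_n=e^{-o(n)}$ and $c=1$, as Theorems \ref{thm:rate} and \ref{thm:frozen} assert.

\section{The rate of decay for plane trees}\label{sec:plane}

We now work under the assumptions of Theorem \ref{thm:plane}. Then $W(P)$ is the probability that the unconditioned Galton--Watson tree $\mathcal T$ lies in the class $P$, and $Z_n(1)\sim Cn^{-3/2}$. Given $\epsilon>0$, call $P$ \textit{typical} if
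\begin{equation*}
e^{-(h+\epsilon)|P|}\leq W(P)\leq e^{-(h-\epsilon)|P|}.
\end{equation*}
Bounds on the weight of a typical class, together with a cutoff at logarithmic size, were used by Seelbach Benkner and Wagner \cite{SW} to count distinct fringe subtrees; see also the central limit theorem in \cite{OW}. We need a strong bound on the exceptional classes.

\begin{lemma}\label{lem:typical}
For every $\epsilon>0$ and all large $m$, the atypical classes of size $m$ have total weight at most $\exp(-m/\log^3m)$. Moreover, $h>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, we have $-\log W(T)=\sum_vf(T_v)$. Here $T_v$ is the subtree at $v$, and $f(T)=\log(\prod_Bm_B!/(w_kk!))$ for a tree with root degree $k$. Thus $h=\E f(\mathcal T)$. On trees of positive weight,
\begin{equation*}
|f(T)|\leq\psi(k):=\log k!-\log w_k\leq C(k+1)\log(k+2).
\end{equation*}
Choose $\ell$ such that $\E[\psi(\xi);|\mathcal T|>\ell]\leq\epsilon/5$.

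Generate $\mathcal T$ in depth-first order from independent degrees $\xi_1,\xi_2,\ldots$. On the event $|\mathcal T|=m$, the sums of $f(\mathcal T_v)$ and of $\psi(\deg(v))$ over the vertices with $|\mathcal T_v|\leq\ell$ are weighted counts of finitely many blocks in the word $\xi_1\cdots\xi_m$. Without conditioning, these counts have means $m\E[f(\mathcal T);|\mathcal T|\leq\ell]+O(1)$ and $m\E[\psi(\xi);|\mathcal T|\leq\ell]+O(1)$. Changing one letter changes them by $O(1)$. By the bounded differences inequality \cite{Mc}, each is within $\epsilon m/5$ of its main term, except with probability $O(e^{-\gamma m})$.

Next let $Y_i=\psi(\xi_i)$ if $\xi_i\leq m$ and $Y_i=0$ otherwise, and put $s=\log^{-2}m$. Since $sY_i\leq C(\xi_i+1)/\log m$ and $\xi$ has an exponential moment, $\E e^{sY_i}\leq\exp(s\E\psi(\xi)+Cs^2)$. Therefore $\sum_{i\leq m}Y_i\leq(\E\psi(\xi)+\epsilon/5)m$, except with probability at most $\exp(-\gamma m/\log^2m)$.

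If $|\mathcal T|=m$ and none of these exceptions occurs, the vertices with $|\mathcal T_v|>\ell$ contribute at most $3\epsilon m/5$ to $\sum_v|f(\mathcal T_v)|$. Hence $|\sum_vf(\mathcal T_v)-hm|\leq\epsilon m$, which proves the first claim.

For $t=1$ we have $K_1(1)=\E\xi=1$ and $K_2(1)=\E\xi(\xi-1)<\infty$. By Lemma \ref{lem:many}, the classes with $|P|\geq\gamma n$ and $W(P)\leq e^{-\gamma|P|}$ have total weight at least $\gamma/\sqrt n$. Together with the first claim, this forces $h\geq\gamma$.
\end{proof}

\subsection{The lower bound}

Fix $0<\epsilon<\min(h,1/2)$, and let $m=\lfloor(1-\epsilon)\log n/(h+\epsilon)\rfloor$. Let $\mathcal G$ be the set of typical classes with sizes in $[(1-\epsilon)m,m]$. Each has weight at least $n^{-(1-\epsilon)}$, so $|\mathcal G|\leq n^{1-\epsilon}$. By Lemma \ref{lem:typical}, their total weight $\mu$ is at least $\gamma m^{-1/2}$.

Consider the sequences $B_1,\ldots,B_k$ from $\mathcal G$ whose total size first becomes at least $n-m$ at the last term. They are the outcomes of a stopping rule, so the products $\prod_i(W(B_i)/\mu)$ sum to $1$. Their lengths satisfy $n/m-1\leq k\leq k_1:=n/((1-\epsilon)m)$. Append fewer than $m$ single vertices to each sequence to reach total size $n-1$, and use the result as the sequence of root branches. Since $\liminf w_k^{1/k}>0$, the ordered trees obtained in this way have total weight at least $(\gamma\mu)^{k_1}$.

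The class of such a tree is determined by the multiplicities of the elements of $\mathcal G$. There are thus at most $(n+1)^{|\mathcal G|}=e^{o(n/\log n)}$ classes, and the pigeonhole principle gives
\begin{equation}\label{eq:lower}
\log M_n\geq-\left(\tfrac12+o(1)\right)k_1\log m=-\left(\frac{h+\epsilon}{2(1-\epsilon)^2}+o(1)\right)\frac{n\log\log n}{\log n}.
\end{equation}

\subsection{The upper bound}

Put
\begin{equation*}
L=\frac{(1+\epsilon)\log n}{h-\epsilon},\qquad\delta=\left(\frac12-\epsilon\right)\frac{\log L}{L},\qquad u_P=W(P)e^{\delta|P|}.
\end{equation*}
Let $\mathcal A$ consist of all classes of size at most $L$ and the atypical classes of size at most $L^2$. We control the sum of the $u_P$ on $\mathcal A$, and the sum of their squares outside $\mathcal A$. By Lemma \ref{lem:typical} and the inequality $e^{\delta i}-1\leq\delta ie^{\delta L}$ for $i\leq L$,
\begin{equation*}
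\alpha:=\sum_{P\in\mathcal A}u_P\leq1+C\delta e^{\delta L}\sqrt L+\sum_{L<i\leq L^2}e^{\delta i-i/\log^3i}=1+o(1).
\end{equation*}

Let $s_m$ be the sum of $u_P^2$ over $P\notin\mathcal A$ with $|P|\leq m$. We show by induction on $m$ that $s_m\leq n^{-1-\epsilon/2}$ for all $m\leq n$, provided that $n$ is large. For $m\leq L^4+1$, separating the typical and atypical classes gives
\begin{equation}\label{eq:base}
s_m\leq\sum_{i>L}e^{-(h-\epsilon-2\delta)i}+\sum_{L^2<i\leq L^4+1}e^{2\delta i-i/\log^3i}\leq n^{-1-\epsilon+o(1)}.
\end{equation}
Now consider a class $P$ with $L^4+1<|P|\leq m$ that has $i$ root branches in $\mathcal A$ and $j$ outside it. By \eqref{eq:W},
\begin{equation*}
u_P=e^\delta w_{i+j}\binom{i+j}{j}\left(i!\prod_{B\in\mathcal A}\frac{u_B^{m_B}}{m_B!}\right)\left(j!\prod_{B\notin\mathcal A}\frac{u_B^{m_B}}{m_B!}\right).
\end{equation*}
By the multinomial theorem, the squares of the first bracket sum to at most $\alpha^{2i}$, and those of the second to at most $j!\,s_{m-1}^j$. If $j=0$, the size of $P$ forces $i>L^2$. If $j\geq2$, we use $j!\leq n^{j-1}$ and
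\begin{equation*}
\sum_iw_{i+j}\binom{i+j}{j}\alpha^i=\frac{\Phi^{(j)}(\alpha)}{j!}\leq C^j,
\end{equation*}
which holds because $\Phi$ has radius of convergence greater than $1$. Adding the contribution \eqref{eq:base} of the smaller classes, we obtain
\begin{multline*}
s_m\leq n^{-1-\epsilon+o(1)}+e^{2\delta}\sum_{i>L^2}(w_i\alpha^i)^2\\
+e^{2\delta}s_{m-1}\Bigg(\sum_{k\geq1}(kw_k\alpha^{k-1})^2+\sum_{j\geq2}C^{2j}(ns_{m-1})^{j-1}\Bigg).
\end{multline*}
The sum over $i$ is at most $e^{-\gamma L^2}$. The sum over $j$ is $O(n^{-\epsilon/2})$ by the induction hypothesis. The sum over $k$ is at most $\sum_k(kw_k)^2+o(1)$, and $\sum_k(kw_k)^2<\sum_kkw_k=1$. Hence $s_m\leq n^{-1-\epsilon+o(1)}+\vartheta s_{m-1}$ for a constant $\vartheta<1$, uniformly in $m$. This completes the induction.

Taking $m=n$ gives $Z_n(2)\leq e^{-2\delta n}$, so
\begin{equation*}
\log g_n\leq-\left(\frac{(1-2\epsilon)(h-\epsilon)}{1+\epsilon}+o(1)\right)\frac{n\log\log n}{\log n}.
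\end{equation*}
We combine this with \eqref{eq:lower} and $M_n^2\leq g_n$, and let $\epsilon\to0$. Theorem \ref{thm:plane} follows.

\subsection{Example: the constant for plane trees}

For $w_k=2^{-k-1}$, the root degree is geometric with mean $1$, and each multiplicity $m_B$ is geometric with mean $W(B)$. A geometric variable $Y$ with mean $u$ satisfies
\begin{equation*}
\E\log Y!=\varphi(u):=\sum_{j\geq2}\left(\frac{u}{1+u}\right)^j\log j.
\end{equation*}
Therefore
\begin{equation*}
h=\log4-\varphi(1)+\sum_B\varphi(W(B)),
\end{equation*}
where $W(B)$ is $2^{1-2|B|}$ times the number of plane representations of $B$. Truncating the sum to trees with at most six vertices gives the numerical estimate $h\approx1.036$. The statement about $M_n$ in Theorem \ref{thm:plane} also shows that the largest number of plane representations of a rooted tree with $n$ vertices, which is sequence A214570 in \cite{OEIS}, equals
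\begin{equation*}
4^n\exp\left(-\left(\frac h2+o(1)\right)\frac{n\log\log n}{\log n}\right).
\end{equation*}

\end{document}
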